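\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hE}{\hat{\mathbb{E}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\fin}{\hfill$\diamond$\medskip}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}}

\title{\large WHICH ERRORS ON A DIFFUSION YIELD A DIRICHLET FORM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
{\small
\noindent{\bf Abstract.} Bouleau asked in 2006 whether the asymptotic error of the Euler scheme defines a closable form on path space. We show that it does not in general, and we find the obstruction. For a diffusion with ${\cal C}^1$ Lipschitz coefficients, with no assumption on the rank of the noise, an error of It\^o type yields a Dirichlet form only if it comes from an infinitesimal rotation and translation of the Brownian motion. Up to an integrability condition this is also sufficient. For the Euler scheme the criterion is exact: the vectors $\partial\sigma_j\,\sigma_l$ must lie in the range of $\sigma$ along the path. When the rank is constant, some non-anticipating scheme of order $1/2$ built on the Brownian increments yields a Dirichlet form if and only if the Lie brackets $[\sigma_l,\sigma_j]$ lie in that range. Finally, for a generic elliptic equation driven by a uniformly elliptic diffusion with Borel coefficients, the Euler error yields a Dirichlet form if and only if the diffusion matrix of the driver is constant.\\

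\noindent{\it Contents

I. Errors of It\^o type

II. Numerical schemes

\hspace{.5cm} 1. The Euler scheme

\hspace{.5cm} 2. Examples

\hspace{.5cm} 3. General schemes and the Frobenius condition

\hspace{.5cm} 4. Drivers other than Brownian motion

III. Concluding comments.}}

\newpage

\noindent{\Large\sf I. Errors of It\^o type.}\\

Let $Y=(Y_t)_{0\le t\le1}$ be a continuous process in $\R^q$. Let $\cD$ be the algebra of the functionals $F=g(Y_{t_1},\dots,Y_{t_k})$, where $g$ is smooth and bounded with bounded derivatives. Suppose that $Y^n$ approximates $Y$, that $(Y,\sqrt{\alpha_n}(Y^n-Y))$ converges in law to $(Y,U)$, and that $\alpha_n|Y^n_t-Y_t|^2$ is uniformly integrable for each $t$. Then $\frac{\alpha_n}2\E[(F(Y^n)-F(Y))^2]$ converges to
\begin{equation}\label{form}
\cE_U[F]=\tfrac12\E[(\partial_UF)^2],\qquad \partial_UF=\sum_i\nabla_ig(Y_{t_1},\dots,Y_{t_k})\cdot U_{t_i}.
\end{equation}
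In the terminology of Bouleau [6], the error $U$ {\it yields a Dirichlet form} if $\cE_U$ is closable in $L^2(Y)$, the space of square integrable functionals of $Y$. Closability is what allows the error to be propagated to objects defined as limits. Whether it holds for the Euler scheme is the question left open in [6, \S II.10]. We prove a general criterion in this part and apply it to that question in part II.

Let $\cG$ be the closure in $L^2\times L^2$ of the set of pairs $(F,\partial_UF)$, $F\in\cD$, and put
$$\cS=\{G:(0,G)\in\cG\}.$$
The form is well defined and closable if and only if $\cS=\{0\}$. The trigonometric polynomials used in [6] give the same $\cG$. Vectors and matrices are said to belong to $\cG$ or $\cS$ when their entries do. We shall use three elementary facts.

\smallskip
(G1) If $(F_i,G_i)\in\cG$ and $\Phi$ is ${\cal C}^1$ and Lipschitz, then $(\Phi(F),\sum_i\partial_i\Phi(F)G_i)\in\cG$. This follows by passing to a.s.\ convergent subsequences.

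(G2) $\cS$ is stable under multiplication by bounded functionals of $Y$. Indeed, if $(F_n,\partial_UF_n)\to(0,G)$ and $\Psi\in\cD$, then $\Psi\arctan F_n\to0$ and its derivative tends to $\Psi G$. General $\Psi$ are reached by bounded approximation.

(G3) If $\cS=\{0\}$, the adjoint $\delta$ of $\partial_U$ is densely defined. By (G1), the closure of $\cE_U$ is then a local Dirichlet form with square field operator $\Gamma[F]=\E[(\partial_UF)^2|Y]$ (cf.\ [9, chap.\ I]).

\smallskip
A continuous semimartingale $S=S_0+\int b\,dt+M$, with $S_0$ deterministic and $d\langle M\rangle=c\,dt$, is said to be {\it of class $p$} if $|b_t|+|c_t|^{1/2}$ is bounded in $L^p$. For a function $\psi$ on $\R^q$ we write $\partial_U\psi$ for the process $\partial\psi(Y_t)U_t$.

\hd{Lemma 1.} {\it Let $Y$ be of class $s$ for every $s<\infty$. Let $U$ be of class $p>2$ in the same filtration, with $U_0=0$. If $\psi$ is ${\cal C}^1$ with a gradient of polynomial growth, then $\cG$ contains the pairs
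$$\Big(\int_0^t\psi(Y)dY^i,\ \int_0^t\partial_U\psi\,dY^i+\int_0^t\psi(Y)dU^i\Big),\qquad\Big(\int_0^t\psi(Y)ds,\ \int_0^t\partial_U\psi\,ds\Big),$$
$$\big(\langle Y^i,Y^j\rangle_t,\ \langle U^i,Y^j\rangle_t+\langle Y^i,U^j\rangle_t\big).$$
The first two are the limits of the pairs given by the left Riemann sums.}

\hd{Proof.} Since $Y_t$ has all moments and $U_t\in L^p$, truncation and regularization show that $(F,\partial_UF)\in\cG$ whenever $g$ is ${\cal C}^1$ with a gradient of polynomial growth. This applies to $\sum_k\psi(Y_{t_k})\Delta_kY^i$, whose derivative is
$$\sum_k\partial\psi(Y_{t_k})U_{t_k}\,\Delta_kY^i+\sum_k\psi(Y_{t_k})\,\Delta_kU^i.$$
As the mesh tends to zero, the step process $\partial\psi(Y_{t_k})U_{t_k}$ converges in $L^{p'}(dt\times\PP)$ for $2<p'<p$, and $\psi(Y_{t_k})$ converges in every $L^s(dt\times\PP)$. H\"older's inequality and the It\^o isometry give the first pair. The second is similar. The third follows from the first and from
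$\langle Y^i,Y^j\rangle=Y^iY^j-Y^i_0Y^j_0-\int Y^idY^j-\int Y^jdY^i$.\fin

From now on, except in section II.4, $Y$ is the solution of
\begin{equation}\label{sde}
dY_t=\sum_{j=0}^d\sigma_j(Y_t)\,dB^j_t,\qquad Y_0=y_0 .
\end{equation}
Here $B=(B^1,\dots,B^d)$ is a Brownian motion, $B^0_t=t$, and the $\sigma_j$ are ${\cal C}^1$ with bounded derivatives. Time dependent coefficients are included by taking $t$ as a coordinate. We denote by $\sigma$ the $q\times d$ matrix with columns $\sigma_1,\dots,\sigma_d$ and by $\sigma^+$ its Moore--Penrose inverse. We denote by $\Pi$ and $\Pi'$ the orthogonal projections on $(\im\sigma)^\perp$ and on $\ker\sigma$. The rank of $\sigma$ may vary, so these three maps are only Borel. The argument $Y_t$ is often omitted.

Let $W$ be a finite dimensional Brownian motion independent of $B$, and let $\hE$ denote integration with respect to $W$ alone. An {\it error of It\^o type} is a process $U$ of class $p>2$ in the filtration of $(B,W)$, with $U_0=0$. Removing from $U$ what is merely transported by the equation leaves its {\it local part} $R$:
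\begin{equation}\label{local}
dR=dU-\sum_{j=0}^d\partial\sigma_j(Y)U\,dB^j=r\,dB+\beta\,dW+\gamma\,dt .
\end{equation}
Let $\psi$ be a vector field whose components are as in lemma 1. Applying the lemma to $\int_0^t\psi(Y)\cdot(dY-\sigma_0\,ds)$ gives
\begin{equation}\label{basic}
\Big(\int_0^t\psi^\top\sigma\,dB,\ \int_0^t\partial_U(\psi^\top\sigma)\,dB+\int_0^t\psi\cdot dR\Big)\in\cG .
\end{equation}

\hd{Theorem 1.} {\it Let $U$ be an error of It\^o type with local part} (\ref{local}).

{\it a) If $U$ yields a Dirichlet form then, $dt\times\PP$-a.e.,}
$$\text{(T)}\qquad\text{\it the columns of $r$, $\beta$, $\gamma$ lie in }\im\sigma(Y_t),\quad\text{\it and}\quad r\sigma^\top+\sigma r^\top=0.$$

{\it b) Conversely, if} (T) {\it holds and $\E\int_0^1(|\sigma^+r|^2+|\sigma^+\gamma|^2)dt<\infty$, then $U$ yields a Dirichlet form. No integrability is required of $\sigma^+\beta$.}

\hd{Demonstration.} a) We differentiate identities satisfied by the paths of $Y$. Put $a=\sigma\sigma^\top$. The first identity is $\langle Y\rangle_t-\int_0^ta(Y)ds=0$. The coefficient of $dB$ in $dU$ is $\partial_U\sigma+r$, so lemma 1 gives
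\begin{equation}\label{s1}
\int_0^t(r\sigma^\top+\sigma r^\top)\,ds\in\cS .
\end{equation}

The second identity is $\int_0^t\Pi\,(dY-\sigma_0ds)=0$. As $\Pi$ may be discontinuous, we replace it by $\rho_\eps=\eps(\eps+a)^{-1}$, which is ${\cal C}^1$ with a gradient of linear growth. Put also $\rho'_\eps=\eps(\eps+\sigma^\top\sigma)^{-1}$ and $k_\eps=\eps^{-1/2}\rho_\eps\sigma$. The singular value decomposition of $\sigma$ shows that these three matrices have norm at most $1$ and that, at every point,
$$\rho_\eps\to\Pi,\qquad\rho'_\eps\to\Pi',\qquad k_\eps\to0\qquad(\eps\to0).$$
We have $\partial_U\rho_\eps=-\rho_\eps(\partial_Ua)(\eps+a)^{-1}$ and $I-\sigma^\top(\eps+a)^{-1}\sigma=\rho'_\eps$. Therefore
$$\partial_U(\rho_\eps\sigma)=\rho_\eps(\partial_U\sigma)\rho'_\eps-k_\eps(\partial_U\sigma)^\top k_\eps .$$
This is bounded by a constant times $|U|$, uniformly in $\eps$, and it tends to $\Pi(\partial_U\sigma)\Pi'$. On the other hand $\rho_\eps\sigma=\sqrt\eps\,k_\eps$ tends to zero uniformly. Let $\eps\to0$, first in the pair associated with $(\rho_\eps\sigma)(Y_t)$, then in (\ref{basic}) written for the rows of $\rho_\eps$. By dominated convergence, for every $t$,
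\begin{equation}\label{s2}
\big(\Pi(\partial_U\sigma)\Pi'\big)_t\in\cS,\qquad\int_0^t\Pi(\partial_U\sigma)\Pi'\,dB+\int_0^t\Pi\,dR\in\cS .
\end{equation}
If $\cS=\{0\}$, then (\ref{s2}) gives $\int_0^t\Pi\,dR=0$, hence $\Pi r=0$, $\Pi\beta=0$ and $\Pi\gamma=0$. Together with (\ref{s1}) this is (T).

\smallskip
b) We first recall the integration by parts formula for tangent processes. Let $d\xi=\bar A\,dB+\bar h\,dt$, $\xi_0=0$, where $\bar A$ and $\bar h$ are square integrable and predictable for $B$, and $\bar A$ is skew-symmetric. Let $\bar U$ solve
\begin{equation}\label{tang}
d\bar U=\sum_{j=0}^d\partial\sigma_j(Y)\bar U\,dB^j+\sigma(Y)\,d\xi,\qquad\bar U_0=0 .
\end{equation}
For $F\in\cD$, and for $\Psi$ a cylindrical functional of $B$ of the same kind,
\begin{equation}\label{ibp}
\E[\Psi\,\partial_{\bar U}F]=\E\Big[F\Big(\Psi\int_0^1\bar h\cdot dB-\partial_\xi\Psi\Big)\Big].
\end{equation}
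Indeed, suppose first that $\bar A$ and $\bar h$ are bounded. Then $B^\eps=\int e^{\eps\bar A}(dB+\eps\bar h\,dt)$ is a Brownian motion under the density $\exp(-\eps\int\bar h\cdot dB-\frac{\eps^2}2\int|\bar h|^2dt)$. So the expectation under this density of $F\Psi$, computed from $B^\eps$ and from the solution of (\ref{sde}) driven by $B^\eps$, does not depend on $\eps$. Its derivative at $0$ gives (\ref{ibp}). In the general case we truncate $\bar A$ and $\bar h$. The corresponding $\xi$ converge in $L^2$, and the $\bar U$ converge in $L^{3/2}$ because $\sup_t|\sigma(Y_t)|$ has all moments.

Now assume (T). Put $A_0=\sigma^+r$ and $P=I-\Pi'$. Then $r=\sigma A_0$, $A_0=PA_0$ and $P(A_0+A_0^\top)P=0$. The matrix $A=A_0-\Pi'A_0^\top$ therefore satisfies $\sigma A=r$ and $A+A^\top=A_0P+PA_0^\top=0$. With $C=\sigma^+\beta$ and $h=\sigma^+\gamma$ we have
$$dR=\sigma A\,dB+\sigma C\,dW+\sigma h\,dt,$$
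and $A$, $h$ are square integrable.

Let $M_t=m+\int_0^tk\cdot dW$, where $m$ is a constant and $k$ is predictable for $(B,W)$, with both $k$ and $Ck$ bounded. Put $\bar U_t=\hE[U_tM_1]=\hE[U_tM_t]$. Apply It\^o's formula to $U_tM_t$ and then take $\hE$, which annihilates the integrals in $dW$ and commutes with those in $dB$ and $dt$. We find that $\bar U$ solves (\ref{tang}) with
$$\bar A_t=\hE[A_tM_t],\qquad\bar h_t=\hE[h_tM_t+C_tk_t].$$
These processes are square integrable since $\hE[M_t^2]$ is bounded. As $\E[\Psi M_1\partial_UF]=\E[\Psi\,\partial_{\bar U}F]$, formula (\ref{ibp}) shows that this quantity is continuous in $F$ for the $L^2$ norm. Hence every $G\in\cS$ is orthogonal to $\Psi M_1$.

For $u$ deterministic and bounded, the real and imaginary parts of $e^{i\int u\cdot dW}$ have the form $m+\int k\cdot dW$ with $k$ bounded. Replace $k$ by $k1_{\{|C|\le N\}}$ and let $N\to\infty$. The integrals converge in every $L^s$, so $\E[G\Psi e^{i\int u\cdot dW}]=0$. Since $\Psi$ and $u$ are arbitrary, $G=0$.\fin

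\noindent{\bf Remark 1.} If $r=0$ and $\gamma=0$, then $\bar A=0$ and $\bar h$ is bounded. The proof of b) then shows that $\partial_U$ is closable in $L^s$ for every $s>1$. In general the integrability assumption cannot be dropped. For $Y_t=(t,\int_0^ts\,dB_s)$, the error $U_t=(0,t)$ satisfies (T). It is not a Cameron--Martin direction of this Gaussian process, so $\partial_U$ is not closable.

\hd{Remark 2.} Take $q=d=1$, $\sigma$ smooth, bounded away from zero and non-constant, and $U=W$. Then $r=-\sigma'(Y)W$ and (T) fails. Thus the Ornstein--Uhlenbeck structure on a process, considered in [6, \S II.3.b], need not exist even when all the marginals are smooth. Proposition 10 of [6] has to be read for a fixed finite set of times.

\hd{Comment.} Formula (\ref{ibp}) is due to Bismut [5] and Driver [14], and the name of tangent process to Cruzeiro and Malliavin [11]. That skew-symmetry is needed to preserve the quadratic variation is familiar from the quasi-invariance problem [14]. Vector fields having a divergence on the path space of a degenerate diffusion are constructed in [15] and [4]. For an adapted weight in dimension one, the integration by parts appears in [7]. What theorem 1 adds is that mere closability forces (T), whatever the changes of rank, and that (T) suffices for closability with no regularity of $r,\beta,\gamma$.\\

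\noindent{\Large\sf II. Numerical schemes.}\\

\noindent{\bf II.1. The Euler scheme.}\\

We use the following theorem of Jacod and Protter [17, \S\S3 and 5]. Let $X$ be a continuous semimartingale with $X_0=0$, with bounded drift, and with $d\langle X\rangle=c_t\,dt$ where $c$ is bounded. Let $f$ be ${\cal C}^1$ with bounded derivative, and denote its columns by $f_j$. Let $\tilde Y^n$ be the Euler scheme of step $1/n$ for $dY=f(Y)dX$, and put
$$Z^{n,lj}_t=\sqrt n\int_0^t(X^l_s-X^l_{[ns]/n})\,dX^j_s,\qquad E^n=\sqrt n(\tilde Y^n-Y).$$
Then $(X,Z^n,E^n)$ converges in law to $(X,Z,U)$, where $U_0=0$,
\begin{equation}\label{jp}
dZ=\tfrac1{\sqrt2}\,c^{1/2}dW\,c^{1/2},\qquad dU=\sum_j\partial f_j(Y)U\,dX^j-\sum_{l,j}(\partial f_j\,f_l)(Y)\,dZ^{lj},
\end{equation}
and $W$ is a matrix of independent Brownian motions, independent of $X$. The Burkholder and Gronwall inequalities give $\|E^n_t-E^n_s\|_p\le C_p|t-s|^{1/2}$, and show that $U$ is of class $p$, for every $p$. So (\ref{form}) applies with $\alpha_n=n$.

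For equation (\ref{sde}), only the indices $l,j\ge1$ remain in $Z$, and $Z=W/\sqrt2$. Define $V(y):\R^{d\times d}\to\R^q$ by
$$V(y)z=\sum_{l,j\ge1}z^{lj}\,\partial\sigma_j(y)\sigma_l(y).$$
Let $J$ be the Jacobian matrix of the flow of (\ref{sde}). Then $U=L[Z]$, where
$$L[z]_t=-J_t\int_0^tJ_s^{-1}V(Y_s)\,dz_s ,$$
and the form is
$$\cE_U[F]=\frac14\,\E\int_0^1|V(Y_s)^\top\lambda^F_s|^2ds,\qquad\lambda^F_s=\sum_{i:\,t_i\ge s}(J_{t_i}J_s^{-1})^\top\nabla_ig .$$

\hd{Theorem 2.} {\it a) The error of the Euler scheme for} (\ref{sde}) {\it yields a Dirichlet form if and only if}
$$\text{(E)}\qquad\partial\sigma_j(Y_t)\,\sigma_l(Y_t)\in\im\sigma(Y_t)\qquad dt\times\PP\text{-a.e.},\quad1\le l,j\le d.$$

{\it b) Suppose that $\sigma(y)$ is injective for every $y$. Let $Q(y)$ be the orthogonal projection on $\{z:V(y)z\in\im\sigma(y)\}$. Whether or not} (E) {\it holds, the largest closable form on $\cD$ dominated by $\cE_U$ is}
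$$\cE^{\rm reg}[F]=\frac14\,\E\int_0^1|Q(Y_s)V(Y_s)^\top\lambda^F_s|^2ds .$$

{\it c) Suppose that} (E) {\it holds, that the $\sigma_j$ are ${\cal C}^2$ with bounded second derivatives, and that $\sigma^+V$ has polynomial growth. Then hypothesis} (H3) {\it of} [6] {\it holds: there is an operator $\widetilde A:\cD\to L^2(Y)$ such that $\cE_U[F,G]=-\E[\widetilde A[F]\,G]$ on $\cD$.}

\hd{Demonstration.} a) The local part of $U$ is $dR=-2^{-1/2}V\,dW$. Thus $r=0$ and $\gamma=0$, condition (T) is (E), and the integrability assumption of theorem 1 is void.

b) $\cE^{\rm reg}$ is the form of the error with local part $-2^{-1/2}VQ\,dW$. It is closable by theorem 1, and it is dominated by $\cE_U$.

Since $\sigma$ is injective, $B$ is a functional of $Y$ and $\Pi'=0$. By (\ref{s2}), $\int_0^t\Pi V\,dW\in\cS$. By (G2), $\cS$ then contains the Wiener integrals $\int_0^1(V^\top\Pi k_s)\cdot dW_s$ for all bounded measurable $k_s(B)$, adapted or not. The range of $V^\top\Pi$ is that of $I-Q$, and $\cS$ is closed. Hence
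$$G=-\frac1{\sqrt2}\int_0^1\big((I-Q)V^\top\lambda^F_s\big)\cdot dW_s\in\cS .$$
Choose $F_n\to0$ with $\partial_UF_n\to G$. A closable form $\cE'\le\cE_U$ is lower semicontinuous, so
$$\cE'[F]\le\lim_n\cE_U[F-F_n]=\tfrac12\E[(\partial_UF-G)^2]=\cE^{\rm reg}[F].$$

c) The Malliavin derivative of $G\in\cD$ is $D_sG=\sigma^\top\lambda^G_s$, and $V=\sigma\sigma^+V$ along the path. So $\cE_U[F,G]=\frac14\E\int_0^1D_sG\cdot v_s\,ds$ with $v=\sigma^+VV^\top\lambda^F$. The process $v$ is a finite sum of products $\Psi h_s$. Here $h$ is adapted with all moments, and $\Psi$, a component of $J_{t_i}^\top\nabla_ig$, belongs to all the spaces $\mathbb D^{1,p}$. Therefore $v$ has a Skorokhod integral $\delta_Bv\in L^2$ [20, prop.\ 1.3.3], and we take $\widetilde A[F]=-\frac14\E[\delta_Bv|Y]$.\fin

\noindent{\bf Comment.} To our knowledge, closability had been proved only for $q=1$, under the assumption that $\sigma'(Y_t)^2$ is bounded below by a positive deterministic function ([6, prop.\ 16], [7]; see also [8]). The fact that, in the elliptic case, a term of the discretization error can be absorbed by a change of the Brownian motion is used by Cruzeiro, Malliavin and Thalmaier [12] to construct a scheme.

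When $\sigma$ has constant rank, condition (E) at every point says that $\im\sigma$ is stable under the flat covariant derivative. In other words, the noise is tangent to a foliation whose leaves are {\it affine}.\\

\noindent{\bf II.2. Examples.}

\hd{II.2.a.} Condition (E) holds for every elliptic equation. It holds for kinetic equations in which the noise acts on the velocities only, with full rank. It also holds for {\it every} scalar equation, because $\sigma_j'\sigma_l$ vanishes wherever $\sigma$ does. So no lower bound on $\sigma'^2$ is needed.

\hd{II.2.b.} Let $Y=(B^1,B^2,\int B^1dB^2)$. Then $U=(0,0,-Z^{12})$. The functionals $Y^3_1-\sum_kY^1_{t_k}\Delta_kY^2$ tend to zero with the mesh, while their derivative stays equal to $-Z^{12}_1$. The form is not closable, and by theorem 2 b) it dominates no closable form except zero. Yet for fixed times $0<t_1<\dots<t_k$ it is a form with constant coefficients with respect to a smooth positive density, and is therefore closable. The obstruction is invisible on the marginals, and H\"ormander's condition does not remove it.

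\hd{II.2.c.} Even when $\widetilde A$ exists, the theoretical bias operator may not. Hypothesis (H1) of [6] asks that $\lim_nn\E[(F(\tilde Y^n)-F(Y))G]$ be continuous in $G\in\cD$ for the $L^2$ norm. Take $dY=YdB$, $Y_0=1$ and $F=e^{iY_1}$. Let $G$ depend on the times $j/k$, and let $n=mk$. By Taylor's formula the quantity considered is
$$i\,\E[n(\tilde Y^n_1-Y_1)FG]-\tfrac12\E[U_1^2FG]+o(1).$$
In terms of Wick powers of the increments $\Delta_jB$ of step $1/k$,
$$\E[\tilde Y^n_1\,|\,B_{j/k},\,j\le k]=\prod_j\sum_l\binom ml\frac{:\!(\Delta_jB)^l\!:}{m^l},\qquad Y_1=\prod_j\sum_l\frac{:\!(\Delta_jB)^l\!:}{l!}.$$
The numbers $m(1-l!\binom mlm^{-l})$ lie in $[0,\binom l2]$ and tend to $\binom l2$. So $n$ times the difference of the two products converges in $L^2$ to a variable $H_k$. The component of $H_k$ in the second chaos is $-\frac12\sum_j(k(\Delta_jB)^2-1)$, whence $\|FH_k\|_2^2\ge k/2$. As $k$ is arbitrary, (H1) fails on path space, although (H3) holds by theorem 2 c).\\

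\noindent{\bf II.3. General schemes and the Frobenius condition.}\\

One may hope to repair example II.2.b by a better scheme. We show that this is impossible. An {\it increment scheme} is a family $Y^n_{k/n}$, $0\le k\le n$, where $n$ runs through an infinite set of powers of $2$, with the following properties.

\smallskip
(i) $Y^n_0=y_0$, and $Y^n_{k/n}$ is a Borel function of $B_{1/n},\dots,B_{k/n}$ and of an auxiliary variable independent of $B$.

(ii) For some $p>2$ and some $C$, the error $U^n=\sqrt n(Y^n-Y)$ satisfies $\|U^n_t-U^n_s\|_p\le C|t-s|^{1/2}$ at the grid times.

(iii) $\frac n2\E[(F(Y^n)-F(Y))^2]$ converges for every $F\in\cD$ that depends on dyadic times only.

\smallskip\noindent
Under (ii), property (iii) always holds along a subsequence. The scheme yields a Dirichlet form if the limit in (iii) is closable. The limit error is not assumed to be a semimartingale. We write $[\sigma_l,\sigma_j]=\partial\sigma_j\,\sigma_l-\partial\sigma_l\,\sigma_j$.

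\hd{Theorem 3.} {\it Suppose in addition that $\sigma$ is ${\cal C}^2$ and has constant rank. There exists an increment scheme which yields a Dirichlet form if and only if}
$$\text{(F)}\qquad[\sigma_l,\sigma_j](Y_t)\in\im\sigma(Y_t)\qquad dt\times\PP\text{-a.e.},\quad1\le l,j\le d.$$

\noindent{\bf Demonstration.} a) {\it Two copies of the error.} Consider an increment scheme. Reverse time in each cell of the grid:
$$B^*_{k/n+s}=B_{k/n}+B_{(k+1)/n}-B_{(k+1)/n-s},\qquad0\le s\le1/n .$$
This is a Brownian motion which coincides with $B$ on the grid. Let a star denote the objects computed from $B^*$ and the same auxiliary variable. At the grid times, the given scheme and the Euler scheme are both unchanged. Moreover, integration by parts in each cell shows that the iterated integrals are transposed. Thus, on the grid,
$$U^n-U^{n*}=E^n-E^{n*},\qquad Z^{n*}=(Z^n)^\top .$$

We regard all processes as indexed by the dyadic times. By (ii), along a subsequence, $(B,Z^n,E^n,U^n,E^{n*},U^{n*})$ converges in law to some $(B,Z,E,U,E^*,U^*)$. The quadruples $(B,Z,E,U)$ and $(B,Z^\top,E^*,U^*)$ have the same law. Since $E=L[Z]$, it follows that $E^*=L[Z^\top]$. Hence
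$$U-U^*=D,\qquad\text{where }D=L[Z-Z^\top].$$
The process $D$ is an error of It\^o type, with local part
\begin{equation}\label{RD}
dR^D=-\sum_{l,j}[\sigma_l,\sigma_j](Y)\,dZ^{lj}.
\end{equation}

Since $Y$ is a fixed measurable function of $B$, it may be adjoined to the convergence in law. By (ii), the limit in (iii) is then $\cE_U=\cE_{U^*}$. By (i), for $t$ dyadic, $(B_s,U_s)_{s\le t}$ is independent of the later increments of $B$. So $B$ remains a Brownian motion in the filtration generated by $B$ and $U$. Also $U$ satisfies the bound in (ii).

\smallskip
b) {\it Necessity.} Let $\psi$ be a ${\cal C}^2$ vector field with compact support such that $\psi^\top\sigma\equiv0$. With $t_k=k2^{-m}$, put
$$F_m=\sum_k\psi(Y_{t_k})\cdot\big(\Delta_kY-2^{-m}\sigma_0(Y_{t_k})\big).$$
Then $F_m\to0$ in $L^2$, and $(F_m,\partial_UF_m)\in\cG$ as at the beginning of the proof of lemma 1. After a summation by parts,
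\begin{align*}
\partial_UF_m={}&\sum_k\big(\partial\psi(Y_{t_k})U_{t_k}\big)\cdot\Delta_kY-2^{-m}\sum_k\partial(\psi\cdot\sigma_0)(Y_{t_k})U_{t_k}\\
&+\psi(Y_1)\cdot U_1-\sum_kU_{t_k}\cdot\Delta_k\psi(Y)-\sum_k\Delta_kU\cdot\Delta_k\psi(Y).
\end{align*}
The processes $Y$ and $\psi(Y)$ are of class $s$ for every $s$, and $U$ is adapted and bounded in $L^p$. So the first four terms are bounded in $L^2$. Each term of the last sum has $L^2$ norm $O(2^{-m})$, by (ii) and H\"older's inequality. Hence $\partial_UF_m$ is bounded in $L^2$.

Suppose that the scheme yields a Dirichlet form. The subspace $\cG$ is weakly closed, so every weak limit point of $\partial_UF_m$ lies in $\cS=\{0\}$. Thus $\partial_UF_m\to0$ weakly. The same holds for $U^*$, and therefore for $D$. But by lemma 1 and (\ref{basic}), $\partial_DF_m$ converges strongly to $\int_0^1\psi\cdot dR^D$. This integral must vanish, that is
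$$\sum_{l,j}\E\int_0^1\big(\psi\cdot[\sigma_l,\sigma_j]\big)^2(Y_t)\,dt=0 .$$
The rank being constant, $\Pi$ is ${\cal C}^2$. Taking for $\psi$ its columns multiplied by cut-off functions gives (F).

\smallskip
c) {\it Sufficiency.} The symmetric part $\bar Z^n=\frac12(Z^n+(Z^n)^\top)$ has increments $\frac{\sqrt n}2(\Delta_kB\,\Delta_kB^\top-I/n)$ on the grid, so it can be computed from the increments of $B$. Let $S^n_0=0$ and
$$dS^n_t=\sum_{j=0}^d\partial\sigma_j(\tilde Y^n_{[nt]/n})\,S^n_{[nt]/n}\,dB^j_t-V(\tilde Y^n_{[nt]/n})\,d\bar Z^n_t .$$
The scheme $Y^n=\tilde Y^n-n^{-1/2}S^n$ satisfies (i). The Burkholder and Gronwall inequalities give (ii). As the $\partial\sigma_j$ are bounded and continuous, they also show that $E^n-L[Z^n]$ and $S^n-L[\bar Z^n]$ tend to zero in $L^2$. The $Z^n$ are continuous martingales bounded in $L^2$, so the convergence theorem for stochastic integrals [19, thm 2.2] applies to $L[Z^n-\bar Z^n]$. It gives $(B,U^n)\Rightarrow(B,\frac12D)$, hence (iii). Under (F), the error $\frac12D$ yields a Dirichlet form by (\ref{RD}) and theorem 1.\fin

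\noindent{\bf Remark 3.} For $\sigma_0=0$, $\sigma_1=(1,0,\cos y_1)$ and $\sigma_2=(0,2+\sin y_1,0)$, condition (F) holds and (E) fails. The Euler scheme yields no Dirichlet form, while the corrected scheme yields a non-zero one.

\hd{Comment.} Clark and Cameron [10] proved, on the equation of II.2.b, that the order $1/2$ cannot be improved by using increments only. Limit errors driven by Lie brackets are known for particular schemes, see for instance [1]. The reversal in step a) is a continuous analogue of the antithetic exchange of increments of Giles and Szpruch [16].\\

\noindent{\bf II.4. Drivers other than Brownian motion.}\\

The question of [6] is stated for equations $dY=f(Y)dX$ driven by a continuous semimartingale. A second obstruction then appears, even when $f$ is invertible.

Let $X$ be a continuous semimartingale in $\R^d$ with $X_0=0$ and bounded drift, such that
$$d\langle X\rangle_t=c(X_t)\,dt .$$
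The matrix function $c$ is Borel, and $c$, $c^{-1}$ are bounded. Uniqueness in law is not assumed. Let $q=d$ and let $f$ be ${\cal C}^1$, with $f$, $f^{-1}$ and $\partial f$ bounded. To ensure that the scheme makes an error in every direction, we assume that the vectors $(\partial f_j\,f_l)(y_0)$ span $\R^d$. For $d=1$ this means $f'(y_0)\ne0$.

\hd{Theorem 4.} {\it Under these assumptions, the error of the Euler scheme yields a Dirichlet form if and only if $c$ is constant Lebesgue-almost everywhere.}

\medskip
The reason is that the bracket of $X$ carries no error. If $c$ is not constant, the bracket reveals instants at which $X$ lies in a very small set. We show that this is incompatible with closability by means of the following lemma. It is a form of Allard's strong constancy lemma [2], and the proof follows the method of De Philippis and Rindler [13]; see [3] for a related quantitative statement. We denote by $\|\cdot\|$ the total variation norm. We fix a smooth probability density $\phi$ supported in the unit ball and put $\phi_\eta(x)=\eta^{-d}\phi(x/\eta)$.

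\hd{Lemma 2.} {\it Let $\nu$ be a probability measure on $\R^d$ such that $\partial_j\nu=\sum_i\partial_iT_{ij}+m_j$ for $j=1,\dots,d$, where $T_{ij}$ and $m_j$ are finite signed measures and $\|T\|\le\eps\le1$. Then for every $\eta>0$,
$$\|\nu-\phi_\eta*\nu\|\le C\big(\eps^{1/(d+2)}+\eta\|m\|\big),$$
where $C$ depends only on $d$ and $\phi$.}

\hd{Proof.} By scaling and regularization we may suppose that $\eta=1$ and that the measures have smooth densities. We have $\delta_0-\phi=\mathrm{div}\,k$, where
$$k(x)=x\int_1^\infty\phi(sx)s^{d-1}ds .$$
The kernel $k$ is supported in the unit ball and satisfies $|\partial^\alpha k(x)|\le C_\alpha|x|^{1-d-|\alpha|}$. The Fourier transform of $\partial_ik_j$ is a constant multiple of $\xi_i\int_0^1(\partial_j\hat\phi)(t\xi)dt$, which is bounded. So $k\in L^1$, and by the Calder\'on--Zygmund theorem [21, chap.\ II] convolution with $\partial_ik_j$ is of weak type $(1,1)$.

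Let $\ell\ge1$ and let $\chi_z(x)=\chi(x/\ell-z)$, $z\in\mathbb Z^d$, be a smooth partition of unity with compact supports. Put $\nu_z=\chi_z\nu$ and $T_z=\chi_zT$. They satisfy the same equation with a remainder $m_z$, and $\sum_z\|m_z\|\le C(\|m\|+1/\ell)$. Hence
$$u_z:=\nu_z-\phi*\nu_z=v_z+\sum_jk_j*m_{z,j},\qquad|\{|v_z|>\lambda\}|\le C\|T_z\|/\lambda .$$
The function $u_z$ has integral zero. Since $\nu_z\ge0$, the negative part of $u_z$ is at most $\phi*\nu_z$. It is therefore bounded by $C\|\nu_z\|$ and supported in a set of measure $C\ell^d$. Using $\min(a,b)\le\sqrt{ab}$, we get
\begin{align*}
\tfrac12\|u_z\|=\int u_z^-&\le C\|m_z\|+C\int_0^{C\|\nu_z\|}\min\big(\ell^d,\|T_z\|/\lambda\big)\,d\lambda\\
&\le C\|m_z\|+C\big(\ell^d\|\nu_z\|\,\|T_z\|\big)^{1/2}.
\end{align*}
Summing over $z$ with the Cauchy--Schwarz inequality gives $\|\nu-\phi*\nu\|\le C(\|m\|+1/\ell+\ell^{d/2}\eps^{1/2})$. We choose $\ell=\eps^{-1/(d+2)}$.\fin

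\noindent{\bf Demonstration of theorem 4.} a) {\it Sufficiency.} Let $c=c_0$ almost everywhere. By Krylov's estimate [18, chap.\ 2], $X$ spends no time in a given Lebesgue null set, so $\langle X\rangle_t=tc_0$. By Girsanov's theorem, $X=c_0^{1/2}B$ with $B$ a Brownian motion under a probability $\PP_0$ such that $d\PP_0/d\PP$ and its inverse have all moments. Under $\PP_0$, the process $U$ of (\ref{jp}) is the Euler error of the elliptic equation with $\sigma=fc_0^{1/2}$ and $\sigma_0=0$. Convergence in $L^2(\PP)$ implies convergence in $L^{3/2}(\PP_0)$, so $\cS=\{0\}$ by remark 1.

\smallskip
In the rest of the proof we suppose that $\cS=\{0\}$.

\smallskip
b) {\it The bracket carries no error.} Apply lemma 1 to $X_t=\int_0^tf^{-1}(Y)dY$. By (\ref{jp}) the terms in $dX$ cancel, and we get $(X_t,X^\#_t)\in\cG$ with
$$X^\#_t=-\int_0^tf^{-1}(Y)\sum_{l,j}(\partial f_j\,f_l)(Y)\,dZ^{lj}=\int_0^t\beta_u\,dW_u .$$
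The process $\beta$ is bounded and is a functional of $X$. By the spanning assumption, $\beta_u$ is onto for $u$ near $0$. So $\Sigma_s=\int_0^s\beta\beta^\top du$ is a.s.\ invertible for every $s>0$.

By (G1), the closed graph associated with $(X,X^\#)$ is contained in $\cG$. Since $\langle X,X^\#\rangle=0$, lemma 1 applied to this pair gives $(\langle X\rangle_t,0)\in\cG$. Let $\cI$ be the completed $\sigma$-field generated by the process $\langle X\rangle$. By (G1) and closedness, $(H,0)\in\cG$ for every $H\in L^2(\cI)$.

Fix $s>0$. Call {\it admissible} an $\cI$-measurable time $\tau$ taking finitely many values, all in $[s,1]$. For such a time and for $g\in{\cal C}^\infty_c(\R^d)$, (G1) applied to $\sum_u1_{\{\tau=u\}}g(X_u)$ gives
\begin{equation}\label{tau}
\big(g(X_\tau),\ \nabla g(X_\tau)\cdot X^\#_\tau\big)\in\cG .
\end{equation}

c) {\it At admissible times $X$ avoids small sets.} We claim that
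\begin{equation}\label{ui}
\sup_{\tau\ {\rm admissible}}\PP(X_\tau\in O)\longrightarrow0\quad\text{as the Lebesgue measure }|O|\to0 .
\end{equation}
Let $0<\eps\le1$ and put $\theta=1_{\{|\Sigma_s^{-1}|\le N\}}\Sigma_s^{-1}X^\#_s$. For every admissible $\tau$,
$$\hE[X^\#_\tau\theta^\top]=1_{\{|\Sigma_s^{-1}|\le N\}}I,\qquad\hE|X^\#_\tau|^2\le C .$$
Take $N$ large. Then, by (G3), take $\theta'$ close to $\theta$ in $L^2$, with components in the domain of $\delta$. This can be done so that $\Lambda=\hE[X^\#_\tau\theta'^\top]$ satisfies $\E|I-\Lambda|\le\eps$ for all admissible $\tau$ at once. By (\ref{tau}),
$$\E[\partial_jg(X_\tau)]=\sum_i\E[\partial_ig(X_\tau)(I-\Lambda)_{ij}]+\E[g(X_\tau)\,\delta\theta'_j].$$
So the law of $X_\tau$ satisfies the assumption of lemma 2, with $\|m\|\le\E|\delta\theta'|$. Hence
$$\PP(X_\tau\in O)\le C\big(\eps^{1/(d+2)}+\eta\,\E|\delta\theta'|+\eta^{-d}|O|\big).$$
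Choosing successively $\eps$, $\eta$ and $|O|$ small proves (\ref{ui}).

\smallskip
d) {\it The process $c(X_t)$ does not move.} Let $\mathcal T$ be the set of $u\in(0,1)$ at which $\langle X\rangle$ has a.s.\ the derivative $c(X_u)$. It has full measure, and $c(X_u)$ is $\cI$-measurable for $u\in\mathcal T$.

Suppose that $\PP(c(X_s)\neq c(X_t))>0$ for some $s<t$ in $\mathcal T$. Then there is a set $K$, the inverse image under $c$ of a Borel set, such that
$$\kappa=\PP(X_s\in K,\ X_t\notin K)>0 .$$
By Lusin's theorem there is a continuous $g:\R^d\to[0,1]$ such that $O=\{g\ne1_K\}$ has arbitrarily small measure. Using a regular conditional law of $X$, we take a version of $p_u=\E[g(X_u)|\cI]$ which is continuous in $u$. For $u\in\mathcal T$ the variable $1_K(X_u)$ is $\cI$-measurable, so
\begin{equation}\label{gap}
|p_u-1_K(X_u)|\le\PP(X_u\in O\,|\,\cI).
\end{equation}

Let $\mathcal T_0\subset\mathcal T$ be a countable dense subset of $[s,t]$ containing $s$ and $t$. On the event $\{X_s\in K,X_t\notin K\}$, the left side of (\ref{gap}) exceeds $1/3$ for some $u\in\mathcal T_0$. Otherwise the continuous function $p$ would pass from $p_s\ge2/3$ to $p_t\le1/3$ without entering $(1/3,2/3)$. Restricting to a large finite subset of $\mathcal T_0$ and taking the first such $u$ (or $t$ if there is none), we obtain an admissible $\tau$ at which the left side exceeds $1/3$ with probability at least $3\kappa/4$. By (\ref{gap}), $\PP(X_\tau\in O)\ge\kappa/4$. As $\kappa$ does not depend on $O$, this contradicts (\ref{ui}).

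So there is a random matrix $c_0$ such that $c(X_t)=c_0$ a.s.\ for every $t\in\mathcal T$. It is measurable with respect to the $\sigma$-field at time $0+$. By the theorems of Girsanov and L\'evy, under an equivalent probability $X=c_0^{1/2}B$, where $B$ is a Brownian motion independent of $c_0$. Given $c_0$, the variable $X_t$ thus has a positive density. The equality $c(X_t)=c_0$ then shows that $c$ is almost everywhere constant.\fin

\bigskip
\noindent{\Large\sf III. Concluding comments.}\\

\noindent{\it Where closability is lost.} The finite dimensional examples of [6] are closable under regularity conditions on a density, of Hamza type. On path space the matter is of another nature. The paths of a diffusion satisfy exact identities: their bracket is prescribed, and their martingale part has no component across $\im\sigma$. These identities are limits of cylindrical expressions, so a closable error has to respect them. Theorem 1 says that, up to integrability, there is no further condition on an error of It\^o type.

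\medskip
\noindent{\it Three conditions on the noise.} For $\sigma$ of constant rank, the Euler scheme yields a Dirichlet form when the noise is tangent to a foliation by affine leaves. Some increment scheme does when the noise is tangent to a foliation. If moreover the fields $\sigma_1,\dots,\sigma_d$ commute, the error of the corrected scheme vanishes at this order. When the brackets leave $\im\sigma$, no increment scheme supports a closed error calculus on the whole path space, even if each marginal does.

\medskip
\noindent{\it What is not covered.} We have assumed bounded derivatives, which ensures the uniform integrability postulated in [6]. Theorem 3 requires a constant rank. For drivers whose bracket depends on the past in an arbitrary way, we give no necessary and sufficient condition. For such drivers, still uniformly elliptic with bounded characteristics and with $f$ as in II.4, steps b) and c) of the last demonstration apply unchanged, so (\ref{ui}) remains a necessary condition.

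\begin{center}{\small REFERENCES}\end{center}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

[1] {\sc Al Gerbi, A., Jourdain, B., Cl\'ement, E.} ``Asymptotics for the normalized error of the Ninomiya--Victoir scheme'' arXiv:1601.05268.

[2] {\sc Allard, W. K.} ``An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled'' {\it Proc. Sympos. Pure Math.} 44, 1--28 (1986).

[3] {\sc Bate, D., Weigt, J.} ``Alberti representations and rectifiability of metric spaces'' arXiv:2501.02948.

[4] {\sc Bell, D.} ``Divergence theorems in path space III: hypoelliptic diffusions and beyond'' arXiv:math/0702092.

[5] {\sc Bismut, J.-M.} {\it Large Deviations and the Malliavin Calculus}, Birkh\"auser 1984.

[6] {\sc Bouleau, N.} ``When and how an error yields a Dirichlet form'' {\it J. Funct. Anal.} 240, 445--494 (2006); arXiv:math/0610389.

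[7] {\sc Bouleau, N.} ``Dirichlet forms methods, an application to the propagation of the error due to the Euler scheme'' arXiv:math/0610475.

[8] {\sc Bouleau, N.} ``Bringing errors into focus'' arXiv:0705.0519.

[9] {\sc Bouleau, N., Hirsch, F.} {\it Dirichlet Forms and Analysis on Wiener Space}, De Gruyter 1991.

[10] {\sc Clark, J. M. C., Cameron, R. J.} ``The maximum rate of convergence of discrete approximations for stochastic differential equations'' {\it Lect. Notes Control Inf. Sci.} 25, 162--171, Springer 1980.

[11] {\sc Cruzeiro, A. B., Malliavin, P.} ``Renormalized differential geometry on path space: structural equation, curvature'' {\it J. Funct. Anal.} 139, 119--181 (1996).

[12] {\sc Cruzeiro, A. B., Malliavin, P., Thalmaier, A.} ``Geometrization of Monte-Carlo numerical analysis of an elliptic operator: strong approximation'' {\it C. R. Math.} 338, 481--486 (2004).

[13] {\sc De Philippis, G., Rindler, F.} ``On the structure of $\mathcal A$-free measures and applications'' {\it Ann. of Math.} 184, 1017--1039 (2016).

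[14] {\sc Driver, B. K.} ``A Cameron--Martin type quasi-invariance theorem for Brownian motion on a compact Riemannian manifold'' {\it J. Funct. Anal.} 110, 272--376 (1992).

[15] {\sc Elworthy, K. D., Le Jan, Y., Li, X.-M.} ``Integration by parts formulae for degenerate diffusion measures on path spaces and diffeomorphism groups'' arXiv:1911.09739.

[16] {\sc Giles, M. B., Szpruch, L.} ``Antithetic multilevel Monte Carlo estimation for multi-dimensional SDEs without L\'evy area simulation'' {\it Ann. Appl. Probab.} 24, 1585--1620 (2014).

[17] {\sc Jacod, J., Protter, Ph.} ``Asymptotic error distributions for the Euler method for stochastic differential equations'' {\it Ann. Probab.} 26, 267--307 (1998).

[18] {\sc Krylov, N. V.} {\it Controlled Diffusion Processes}, Springer 1980.

[19] {\sc Kurtz, Th., Protter, Ph.} ``Weak limit theorems for stochastic integrals and stochastic differential equations'' {\it Ann. Probab.} 19, 1035--1070 (1991).

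[20] {\sc Nualart, D.} {\it The Malliavin Calculus and Related Topics}, 2nd ed., Springer 2006.

[21] {\sc Stein, E. M.} {\it Singular Integrals and Differentiability Properties of Functions}, Princeton Univ. Press 1970.

}
\end{document}
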